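\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
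{\sc Smooth cyclic cochains and the van Est isomorphism\\ in transverse geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Connes and Moscovici identified the periodic cohomology of the differentiable cyclic cochains on the groupoid of germs of diffeomorphisms of a manifold with Gelfand-Fuchs cohomology. Their cochains depend polynomially on finite jets of the diffeomorphisms. We remove this hypothesis. The complex of all cochains at the units with smooth coefficients, whose dependence on the diffeomorphisms is unrestricted and may be discontinuous, has the same Hochschild, cyclic and periodic cohomology as its differentiable subcomplex. We express these groups, in every degree and relative to any compact linear group, through a filtration of the Gelfand-Fuchs complex. It also follows that the de Rham complex of the nerve of Haefliger's groupoid computes exactly the Gelfand-Fuchs cohomology.
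\end{abstract}

\section*{Introduction}

Haefliger's van Est theorem \cite{Ha} computes the cohomology of those cochains on the groupoid of germs of diffeomorphisms of an $n$-manifold $M$ which are smooth functions of finite jets. The answer is the Gelfand-Fuchs cohomology of the Lie algebra $\fa_n$ of formal vector fields. Connes and Moscovici proved a cyclic version, first in the flat case \cite{CM1} and then in general \cite[Theorems 15 and 22]{CM2}. Their {\it differentiable} cyclic cochains are built from an extended Hopf algebra $\cH_{FM}$, depend polynomially on finite jets, and have periodic cohomology $H^*(\fa_n)$. The theory has since been extended to the infinite primitive pseudogroups \cite{MR1, MR2} and provided with explicit bases \cite{Mo}, and Haefliger's theorem has been generalized to flat Cartan groupoids \cite{AC}. All these works require the cochains to be regular functions of jets. The continuous cohomology theories \cite{Ms, Na} likewise require continuity in the diffeomorphisms.

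The convolution algebra of the groupoid suggests no such requirement, since it treats the diffeomorphisms as discrete labels. It is therefore natural to consider all cyclic cochains at the units which, for each fixed choice of the labels, are integrals of multidifferential expressions with smooth coefficients. We call them {\it smooth} cochains. They can have unbounded jet order, and they can be discontinuous in the diffeomorphisms.

Our main result, Theorem \ref{main}, is that the van Est isomorphism holds for the smooth cochains, and holds before periodization. For every compact $K\subset GL(n,\R)$, the inclusion of the differentiable cochains into the smooth ones is an isomorphism in Hochschild, cyclic and periodic cohomology, and
$$
HC^q\;\simeq\;\bigoplus_{s\in\mathbb Z}H^{q-\ell+2s}\big(F^sC^*(\fa_n,K;\ve)\big)\qquad\hbox{for all } q .
$$
Here $\ell=\dim FM/K$, $\ve$ is an orientation character, and $F^s$ is a Hochschild-Serre filtration. In particular, a smooth cocycle never yields a new class, and a smooth coboundary never kills a Gelfand-Fuchs class. The same proof computes the Bott-Shulman-Stasheff complex \cite{BSS} of Haefliger's groupoid.

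The comparison of the differentiable complex with the filtered Gelfand-Fuchs complex, in \S2, adapts methods from \cite{BN, Cr, Ha, Mo}. For the flat Hopf algebra, comparisons at the Hochschild level occur in \cite{CM1, MR1}, and the non-periodic groups for $n=1$ were determined in \cite{MR1}. The new steps are in \S3 and \S4. We show that a smooth cochain is a $C^k$ function of a finite jet on {\it some} open set. We then construct a chain map, homotopic to the identity, which moves every simplex into that set, and finally let $k$ tend to infinity. The first step uses the gluing idea of the nonlinear Peetre theorem \cite{Sl}, \cite[\S19]{KMS}. Precedents for the general scheme are the automatic regularity of natural bundles \cite{ET} and the locally smooth group cohomology of \cite{WW}. We do not settle the case of distributional coefficients, nor the injectivity of the characteristic map into the cohomology of Haefliger's classifying space; see Remark \ref{limits}.

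\section{Smooth and differentiable cochains}

This section defines the two cyclic complexes and rewrites them in terms of homogeneous cochains on the pseudogroup.

Let $M$ be a nonempty manifold of dimension $n\ge1$ and $\Gamma$ the pseudogroup of its local diffeomorphisms. Prolongations are denoted by the same letters. Fix a compact subgroup $K\subset GL(n,\R)$ and put $P=FM/K$, $\ell=\dim P$. The convolution algebra is spanned by monomials $fU^*_\psi$, where $\psi\in\Gamma$ and $f\in C_c^\infty(P)$ is supported over the domain of $\psi$, with the product
$$
f_1U^*_{\psi_1}\cdot f_2U^*_{\psi_2}=f_1\,(f_2\circ\psi_1)\,U^*_{\psi_2\psi_1}.
$$
A {\it loop} is a sequence of diffeomorphisms $\psi_i:V_i\to V_{i+1}$, $0\le i\le q$, between open subsets of $M$, such that $V_{q+1}=V_0$ and $\psi_q\cdots\psi_0=\id$. A {\it $q$-cochain at the units} assigns to each loop a multilinear form $\phi(f^0U^*_{\psi_0},\dots,f^qU^*_{\psi_q})$ in the functions $f^i\in C_c^\infty(P|V_i)$, compatibly with the restriction of loops. We write
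$$
\vp_i=\psi_i\cdots\psi_0,\qquad g^0=f^0,\qquad g^i=f^i\circ\vp_{i-1}\quad(i\ge1).
$$

\begin{definition}\label{smooth}
A cochain at the units is {\em smooth} if, for every loop, it has the form
\begin{equation}\label{form}
\int_P g^0\,D(g^1,\dots,g^q),
\end{equation}
where $D$ is a density-valued multidifferential operator on $P|V_0$, with smooth coefficients and of locally finite order. No further condition is imposed on the dependence of $D$ on the loop.
\end{definition}

For $K=1$, the algebra $\cH_{FM}$ of \cite{CM2} is generated by the operators that send $fU^*_\psi$ to
$$
bf\,U^*_\psi,\qquad (b\circ\psi)f\,U^*_\psi,\qquad Z(f)\,U^*_\psi,
$$
where $b\in C^\infty(FM)$ and $Z$ is a vector field on $FM$. Let $\tau(fU^*_\id)$ be the integral of $f$ against the $\Gamma$-invariant volume. The {\it differentiable} $q$-cochains are the finite sums of cochains
\begin{equation}\label{diff}
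\tau\big(a^0\,h^1(a^1)\cdots h^q(a^q)\big),\qquad h^i\in\cH_{FM},
\end{equation}
and, for $q=0$, the functionals $\tau(ba^0)$. They are determined by their values on loops, and we regard them as cochains at the units. For general $K$, the differentiable cochains are the restrictions of these to $K$-invariant functions. Their cyclic cohomology is, by definition, $HC^*(\cH_{FM},K)$.

We next introduce the jet spaces. Let $X_r$ be the bundle of frames of order $r$ on $M$ and $X=\varprojlim X_r$. The pseudogroup $\Gamma$ acts transitively on each $X_r$. The projection $X_r\to X_1=FM$ is a principal bundle under a unipotent group $N_r$. Put $N=\varprojlim N_r$ and $H=K\ltimes N$, so that $P=X/H$. The Lie algebra $\fa=\fa_n$ acts on $X$ by the canonical $\Gamma$-invariant vector fields. It contains the Lie algebras $\fh$ of $H$ and $\fn$ of $N$; the latter consists of the formal vector fields with no constant or linear term. A torsion-free connection defines, by normal coordinates, a $GL(n,\R)$-equivariant section $\sigma:FM\to X$, and hence an identification $X=FM\times N$.

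A {\it natural bundle} $\cE$ on $P$ will mean a bundle associated to a union $E$ of finite-dimensional $H$-modules, on each of which $N$ acts algebraically through some $N_r$. Its sections are the equivariant maps $X\to E$. A {\it homogeneous $p$-cochain} with values in $\cE$ assigns to any $\vp_0,\dots,\vp_p\in\Gamma$ a smooth section $c(\vp_0,\dots,\vp_p)$ of $\cE$ over their common domain, in such a way that
\begin{equation}\label{cov}
c(\vp_0\psi,\dots,\vp_p\psi)=\psi^*c(\vp_0,\dots,\vp_p),\qquad \forall\,\psi\in\Gamma.
\end{equation}
Taking for $\psi$ the identity of an open set shows that $c$ depends only on germs. These cochains form a complex $C^*(\cE)$, whose differential $\delta$ is the alternating sum of the omissions of one argument. Omission, repetition and cyclic permutation of the arguments make it a cocyclic vector space.

Two subcomplexes will be needed. Let $\cF=C^\infty(FM)\otimes\C[N]$ be the algebra of functions on $X$ that are polynomial along $N$. It consists of the smooth functions of finite order whose $N$-translates span a finite-dimensional algebraic representation. It is thus independent of $\sigma$, and stable under $H$ and $\fa$. Define
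$$
\cF^p_{\rm f}=\bigcup_r C^\infty(X_r^{p+1}),\qquad
\cF^p_{\rm d}={\rm span}\Big\{\int_K k\cdot F\;d\mu(k)\Big\}\subset\cF^p_{\rm f},
$$
where $F$ runs through the algebraic tensor power $\cF^{\otimes(p+1)}$ and $\mu$ through the complex measures on $K$. Here $H$ and $\fa$ act diagonally. For $\bullet={\rm d},{\rm f}$ put $C^p_\bullet(\cE)=(\cF^p_\bullet\otimes E)^H$. The formula
\begin{equation}\label{jet}
c(\vp_0,\dots,\vp_p)(\xi)=F(\vp_0\xi,\dots,\vp_p\xi),\qquad \xi\in X,
\end{equation}
gives inclusions $C^*_{\rm d}(\cE)\subset C^*_{\rm f}(\cE)\subset C^*(\cE)$.

\begin{remark}\rm
The last inclusion is strict. Take $M=\R$, and functions $\beta_k\ge0$ supported in the squares $|x|,\,|t-1-1/k|<e^{-k}$, with $\beta_k(0,1+1/k)=1$. For each $\psi$ the sum
$$
c(\id,\psi)(x)=\sum_k\beta_k\big(x,\psi'(x)\big)\,\big(k+\psi^{(k)}(x)^2\big)
$$
is locally finite, because $\psi'$ is locally Lipschitz. It therefore defines a scalar cochain. This cochain has infinite order and is unbounded as $\psi$ tends to the identity.
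\end{remark}

\begin{lemma}\label{stable}
{\rm (a)} The spaces $\cF^p_\bullet$ are stable under $H$ and $\fa$. If $L$ is a differential operator of finite order between natural bundles on $P$, then applying the transported operator $\vp_i^*L$ to $c(\vp_0,\dots,\vp_p)$ preserves each of the three classes of cochains.

{\rm (b)} $C^p_{\rm d}(\cE)$ consists of the $K$-averages of the elements of $(\cF^{\otimes(p+1)}\otimes E)^N$.
\end{lemma}

\pf Only the class $\rm d$ needs comment. For $F\in\cF^{\otimes(p+1)}$, both $\fa F$ and the span of $NF$ are finite-dimensional. Moving an element of $\fa$ or $N$ past $k$ in $\int k\cdot F\,d\mu$ thus produces a finite sum of integrals of the same form. For the same reason, $\cF^p_{\rm d}$ is stable under multiplication by a $K$-finite element of $\cF$ in any one variable. On equivariant functions, $L$ acts by a matrix of elements of the enveloping algebra of $\fa$ with such coefficients. This proves (a).

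The averages in (b) clearly lie in $C^p_{\rm d}(\cE)$. Conversely, an element $G\in C^p_{\rm d}(\cE)$ equals its own average, and so is the average of some $G'\in\cF^{\otimes(p+1)}\otimes E$. Let $\Pi G'$ be the $N$-equivariant function that agrees with $G'$ where $\xi_0\in\sigma(FM)$. The operator $\Pi$ preserves $\cF^{\otimes(p+1)}\otimes E$, commutes with averaging and fixes $G$. Hence $G$ is the average of $\Pi G'$. \epf

The functionals (\ref{form}) are the sections of a natural bundle $\cD_q$. The usual operators on multilinear forms make $\cD_*$ a $\Gamma$-equivariant cocyclic sheaf, the cyclic operator being computed by integration by parts. Thus $C^p(\cD_q)$ and, by Lemma \ref{stable}, $C^p_{\rm d}(\cD_q)$ are bicocyclic vector spaces.

\begin{proposition}\label{diag}
The smooth cochains form the diagonal cocyclic module $\{C^q(\cD_q)\}$. The differentiable cochains form its submodule $\{C^q_{\rm d}(\cD_q)\}$.
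\end{proposition}

\pf Associate to $c\in C^q(\cD_q)$ the cochain
$$
\phi(f^0U^*_{\psi_0},\dots,f^qU^*_{\psi_q})=c(\vp_0,\dots,\vp_q)(g^0,\dots,g^q).
$$
This is a bijection onto the smooth cochains, since (\ref{cov}) permits the normalization $\vp_q=\id$. Multiplying the $i$-th monomial by the next one omits $\vp_i$ and multiplies $g^i$ by the next function. Inserting $1$ after the $i$-th monomial repeats $\vp_i$. The cyclic permutation of the monomials permutes both lists cyclically. For the last face and the cyclic operator one also applies (\ref{cov}) with $\psi=\psi_q$. This proves the first assertion.

Suppose now that $K=1$ and $q\ge1$, the case $q=0$ being clear. Define $\nu_\psi(u)\in N$ by $\psi\sigma(u)=\sigma(\psi u)\,\nu_\psi(u)$, so that
\begin{equation}\label{cocycle}
\nu_{\psi\vp}(u)=\nu_\psi(\vp u)\,\nu_\vp(u).
\end{equation}
With the normalization $\vp_q=\id$, the scalar cochains of class $\rm d$ form the algebra $\cJ_q$ generated by the functions $b(\vp_iu)$ and $\lambda(\nu_{\vp_i}(u))$, where $b\in C^\infty(FM)$, $\lambda\in\C[N]$. Trivializing $\cE$ by $\sigma$ gives $C^q_{\rm d}(\cE)=\cJ_q\otimes E$.

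We claim that $\cH_{FM}$ is spanned by the operators $fU^*_\psi\mapsto A(\psi)\,L(f)\,U^*_\psi$, where $A\in\cJ_1$ and $L$ is a differential operator of finite order on $FM$. By Lemma \ref{stable}(a) these span an algebra, which contains the generators of $\cH_{FM}$. Conversely, iterated commutators show that $\cH_{FM}$ contains multiplication by each $L(b\circ\psi)$. Given $r$, choose finitely many $b_j\in C^\infty(M)$ whose $r$-jets span all $r$-jets of functions at every point, for instance monomials in the coordinates of an embedding. The $r$-jet of the chart $\sigma(v)^{-1}$ can be written $\sum_je_j(v)\,b_j$, with smooth $e_j:FM\to\R^n$. The Taylor coefficients of order at most $r$ of $\nu_\psi(u)=\sigma(\psi u)^{-1}\circ\psi\circ\sigma(u)$ are then
$$
\sum_je_j(\psi u)\;\partial^\alpha\big(b_j\circ\psi\circ\sigma(u)\big)(0).
$$
The last factor is of the form $L(b_j\circ\psi)(u)$. As Taylor coefficients generate $\C[N]$, the claim follows.

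The cochains (\ref{diff}) are therefore spanned by
$$
\int_{FM}g^0\prod_{i=1}^q\vp_{i-1}^*\big(A^i(\psi_i)\big)\cdot(\vp_{i-1}^*L^i)(g^i)\;vol .
$$
By (\ref{cocycle}), the functions $\vp_{i-1}^*(A(\psi_i))$, $1\le i\le q$, generate $\cJ_q$. Transport by $\vp_{i-1}$ changes the $\sigma$-basis of differential operators by a matrix that is invertible over $\cJ_q$. These cochains thus span $C^q_{\rm d}(\cD_q)$.

For general $K$, restriction to invariant functions has two effects. It applies a surjection of $H$-modules, from the fibre of $\cD_q$ for $FM$ onto the fibre for $P$, and it averages over $K$. The functor $E\mapsto\cJ_q\otimes E$ is exact, so Lemma \ref{stable}(b) completes the proof. \epf

\section{The filtered van Est isomorphism}

Here we reduce both cyclic complexes to filtered de Rham complexes, and compare the differentiable one with the Gelfand-Fuchs complex.

Let $\ve(k)=\det({\rm Ad}\,k\,|\,\fa/\fh)=\pm1$. This character of $K$ is trivial when $K$ is connected. The bundle $\Omega^s_\ve$ of twisted $s$-forms on $P$ is associated to $\Lambda^s(\fa/\fh)^*\otimes\ve$, and $\Omega^\ell_\ve$ is the bundle of densities. Let $\cB$ be the total complex of $\big(C^p(\Omega^s_\ve),\delta,d\big)$, and $F^s\cB$ the subcomplex of form degree at least $s$. Define $\cB_{\rm d}\subset\cB_{\rm f}\subset\cB$ in the same way. A {\it filtered quasi-isomorphism} is a chain map that is a quasi-isomorphism on each $F^s$. All filtrations below are finite, so this can be checked on the graded pieces $\gr^s$.

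\begin{proposition}\label{bott}
The Hochschild and cyclic cohomology groups of the smooth cochains are
$$
HH^q\simeq\bigoplus_{s}H^{q-\ell+2s}(\gr^s\cB),\qquad
HC^q\simeq\bigoplus_{s\in\mathbb Z}H^{q-\ell+2s}(F^s\cB),
$$
and the periodicity operator $S$ is induced by the inclusions $F^s\subset F^{s-1}$. The same holds for the differentiable cochains and $\cB_{\rm d}$, compatibly with the inclusions.
\end{proposition}

\pf The argument is the same for both classes. We use the cyclic Eilenberg-Zilber theorem \cite{GJ, KR}. It states that the normalized mixed complex of the diagonal of a bicyclic module is related, by a natural quasi-isomorphism commuting with $S$, to the total normalized mixed complex, with differentials $b'+b''$ and $B'+B''$. The maps and homotopies are universal combinations of the structure maps, so the theorem also holds for bicocyclic modules. We apply it to $C^p(\cD_j)$, with primes referring to $p$ and double primes to $j$.

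The $\Gamma$-equivariant bundle map
$$
\Omega^{\ell-j}_\ve\to\cD_j,\qquad \omega\mapsto\frac1{j!}\int_Pg^0\,dg^1\wedge\dots\wedge dg^j\wedge\omega,
$$
takes values in the normalized $b''$-cocycles, and intertwines $\pm d$ with $B''$ (cf. \cite{Co}). A connection on $P$ identifies $(\cD_*,b'')$ with the cobar complex of the symmetric coalgebra on $TP$, tensored with the densities. That complex is graded by total order and has cohomology $\Lambda^*TP\otimes\Omega^\ell_\ve$. The displayed map is therefore a homotopy equivalence, by bundle maps that do not increase the order. Transporting them by $\vp_0$, as in Lemma \ref{stable}(a), shows that $C^p(\Omega^{\ell-*}_\ve)\to C^p(\cD_*)$ is a $b''$-quasi-isomorphism for each $p$.

Next, the alternating cochains form a subcomplex of $C^*(\Omega^s_\ve)$ with the same $\delta$-cohomology, by the usual homotopy between antisymmetrization and the identity. They are normalized and cyclically invariant, so $B'$ vanishes on them. We have thus replaced the original mixed complex by
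$$
\mathcal M^q=\bigoplus_{p+\ell-t=q}C^p_{\rm alt}(\Omega^t_\ve),\qquad b=\delta,\quad B=\pm d .
$$
This gives the formula for $HH^q$. The complex computing $HC^*$ is $\bigoplus_{k\ge0}\mathcal M^{q-2k}$ in degree $q$. On its component with indices $(k,p,t)$, put $s=t-k$. Both differentials preserve $s$, the condition $k\ge0$ reads $t\ge s$, and $p+t=q-\ell+2s$. So this complex is the direct sum of the shifted complexes $F^s\cB_{\rm alt}$. The operator $S$ raises $k$ by one, and hence lowers $s$ by one. \epf

Let $C^*(\fa,K;\ve)$ be the complex of continuous relative cochains of $\fa$ with coefficients in $\ve$. An $m$-cochain belongs to $F^s$ if it vanishes whenever more than $m-s$ of its arguments lie in $\fn$. This is the Hochschild-Serre filtration for $\fh$, and
\begin{equation}\label{graded}
\gr^sC^m(\fa,K;\ve)=C^{m-s}\big(\fn;\Lambda^s(\fa/\fh)^*\otimes\ve\big)^K .
\end{equation}
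The same definitions apply with other coefficients.

\begin{proposition}\label{vanest}
For $\bullet={\rm d},{\rm f}$, let $T_\bullet$ be the total complex of the bicomplex $C^m(\fa,K;\cF^p_\bullet\otimes\ve)$. The natural inclusions
$$
C^*(\fa,K;\ve)\longrightarrow T_\bullet\longleftarrow\cB_\bullet
$$
are filtered quasi-isomorphisms. This remains true if $\ve$ is replaced throughout by the trivial character.
\end{proposition}

\pf The first map is induced by the constants $\C\subset\cF^0_\bullet$. The second identifies $C^p_\bullet(\Omega^s_\ve)$ with the $H$-basic $s$-cochains. It respects differentials because $\Gamma$ commutes with $\fa$.

Fix $e\in X$. The operator
$$
(hF)(\xi_0,\dots,\xi_{p-1})=\int_KF(ek,\xi_0,\dots,\xi_{p-1})\,dk
$$
contracts the augmented complex $\C\to\cF^0_{\rm f}\to\cF^1_{\rm f}\to\cdots$. It commutes with $K$ and preserves the tensor powers of $\cF$, so it preserves $\cF^*_{\rm d}$. It acts only on the coefficients, and therefore respects each $F^s$. This settles the first map.

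For the second, put $E=\Lambda^s(\fa/\fh)^*\otimes\ve$. By (\ref{graded}), it suffices to show that $C^*(\fn;\cF^p_\bullet\otimes E)^K$ is a resolution of $(\cF^p_\bullet\otimes E)^H$. The elements of $C^*(\fn;\cF^p_\bullet\otimes E)$ are differential forms along the fibres of $X^{p+1}\to X^{p+1}/N$, with values in the bundle associated to $E$. Identify these fibres with $N$ by writing $\xi_0=\sigma(u)\nu$, and apply the Poincar\'e homotopy in the exponential coordinates of $N$. This homotopy preserves smooth coefficients of finite order and coefficients in $\cF^{\otimes(p+1)}$. It commutes with $K$, so it also preserves coefficients in $\cF^p_{\rm d}$ and restricts to the $K$-invariants. \epf

\section{Generic regularity of local operators}

It remains to compare $\cB_{\rm f}$ with $\cB$. This section supplies the analytic input.

Let $J^r$ be the space of $r$-jets of maps $\R^n\to\R^{n_1}$, and put $Z_r=J^r\times\R^{n_2}$. A {\it local operator} $D$ on a nonempty open set $\cO\subset Z_{r_0}$ assigns a vector $Df(x,y)$, in a fixed finite-dimensional space, to each germ of a smooth map $f$ at $x$ and each $y$ with $(j^{r_0}_xf,y)\in\cO$. The only requirement is that, for each $f$, the function $Df$ be smooth in $(x,y)$ where it is defined. Unlike the usual form of the nonlinear Peetre theorem, we assume nothing about smooth families of maps $f$.

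\begin{lemma}\label{cut}
Let $B\subset\R^n$ be open, $x_0\in B$, $k\ge0$ and $\eta>0$. The zero jet at $x_0$ has a neighborhood in $J^k$ such that every germ whose $k$-jet lies in it is the germ of some $g\in C_c^\infty(B)$ with $\|g\|_{C^k}<\eta$.
\end{lemma}

\pf Write the germ, taken at $x$, as its Taylor polynomial of degree $k$ plus a remainder. Multiply the polynomial by a fixed cutoff function equal to $1$ near $x_0$. The product is $C^k$-small when the jet is close to the zero jet at $x_0$. Multiply the remainder by a cutoff function at scale $t$ around $x$. This product has $C^k$-norm $O(t)$, and we take $t$ small. \epf

\begin{proposition}\label{order}
For every local operator $D$ there are an integer $r\ge r_0$, a nonempty open set $W\subset Z_r$ lying over $\cO$, and a continuous function $F$ on $W$, such that $Df(x,y)=F(j^r_xf,y)$ whenever $(j^r_xf,y)\in W$.
\end{proposition}

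\pf We first find $r$, $W$ and a constant $C$ such that the differential $\nabla Df$ in $(x,y)$ is bounded by $C$ whenever $(j_x^rf,y)\in W$. Suppose there are none. Fix $(f_0,x_0,y_0)$ in the domain of $D$, and disjoint open balls $B_i$, $i\ge r_0$, which shrink to $x_0$, avoid $x_0$, and on which $Df_0(\cdot,y_0)$ is defined. By assumption there are triples $(f_i,x_i,y_i)$ with $|\nabla Df_i(x_i,y_i)|>i$, for which $(j^i_{x_i}f_i,y_i)$ is as close as we wish to the pair formed by $y_0$ and the $i$-jet of $f_0$ at the center of $B_i$. By Lemma \ref{cut} we may arrange that $x_i\in B_i$, that $|y_i-y_0|<2^{-i}$, and that $f_i-f_0$ agrees near $x_i$ with some $g_i\in C_c^\infty(B_i)$ satisfying $\|g_i\|_{C^i}<2^{-i}$. The map $f=f_0+\sum g_i$ is smooth and has the same infinite jet as $f_0$ at $x_0$. Thus $Df$ is smooth near $(x_0,y_0)$. But it agrees with $Df_i$ near $(x_i,y_i)$, so its differential is unbounded there, a contradiction.

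Now let $(j^r_xf,y)\in W$. For all small $\eta>0$ one has $(j^r_{x'}(f+g),y')\in W$ whenever $|x'-x|\le\eta$, $|y'-y|\le\eta$ and $\|g\|_{C^r}<\eta$. For such $g$, the function $D(f+g)$ is $C$-Lipschitz on this product of balls. If $(j^r_{x'}f',y')$ is close enough to $(j^r_xf,y)$, Lemma \ref{cut} provides such a $g$, supported in the ball of radius $\eta/2$ about $x$, with $f'=f+g$ near $x'$. The functions $D(f+g)$ and $Df$ agree at any point $(x'',y)$ with $|x''-x|=\eta$. Hence
$$
|Df'(x',y')-Df(x,y)|\le4C\eta .
$$
As $\eta$ is arbitrary, $Df(x,y)$ depends only on $(j^r_xf,y)\in W$, and does so continuously. \epf

The next result improves the regularity without raising the order $r$. Keeping $r$ fixed will be essential in the passage to the limit.

\begin{proposition}\label{Ck}
Suppose that $D$ is a local operator on $\cO\subset Z_r$ and that $Df(x,y)=F(j^r_xf,y)$ with $F$ continuous. Then, for every $k$, the function $F$ is of class $C^k$ on some nonempty open subset of $\cO$.
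\end{proposition}

\pf Write $z=(x,u,y)$ for the coordinates on $Z_r$, where $u$ lists the derivatives of orders $0,\dots,r$. Let $w$ list the derivatives of higher order. For a multi-index $\alpha$ in the variables $(x,y)$ and a smooth function $G$ on $Z_r$, the chain rule reads
\begin{equation}\label{chain}
\partial^\alpha\big[G(j^r_xf,y)\big]=(L_{\alpha,w}G)(j^r_xf,y).
\end{equation}
Here $L_{\alpha,w}$ is a differential operator on $Z_r$, depending polynomially on finitely many of the derivatives $w$ of $f$ at $x$.

We claim that every partial derivative $\partial_z^\beta$ is a finite linear combination of operators $L_{\alpha,w}$, with smooth functions of $z$ as coefficients. Consider first the point $z=0$. The dual of the space of distributions supported at $0$ is the space of formal power series. It therefore suffices to show that a formal series $G$ annihilated by all the functionals $G\mapsto(L_{\alpha,w}G)(0)$ is zero. Such a series vanishes after the substitution $u=j^r_xf$, for every polynomial $f$ with $j^r_0f=0$. Choose such polynomials $f_i$ whose $r$-jets at one point $x\ne0$ form a basis, and put
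$$
\Phi(x,t,y)=\Big(x,\ \sum_it_i\,j^r_xf_i,\ y\Big).
$$
Then $G\circ\Phi=0$, and the Jacobian determinant of $\Phi$ is a nonzero polynomial. Since formal series form an integral domain, differentiation gives $(\partial G/\partial z_j)\circ\Phi=0$ for all $j$. Iterating, all derivatives of $G$ vanish at $0$, as required.

For an arbitrary point $z=(x_1,u_1,y_1)$, let $g$ be the polynomial of degree at most $r$ whose derivatives at $0$ are $u_1$, and put
$$
T_z(x,u,y)=(x+x_1,\ u+j^r_xg,\ y+y_1).
$$
This diffeomorphism depends smoothly on $z$ and takes $0$ to $z$. It carries the prolonged graph of $f$ to that of $(f+g)(\cdot-x_1)$, which has the same higher derivatives. Hence $L_{\alpha,w}(G\circ T_z)(0)=(L_{\alpha,w}G)(z)$. Since $\partial^\beta_zG(z)$ is a combination of derivatives of $G\circ T_z$ at $0$, with coefficients smooth in $z$, the claim follows.

Choose $k'$ so that the operators with $|\alpha|\le k'$ suffice for all $|\beta|\le k$. Apply Proposition \ref{order} to the local operator $f\mapsto(\partial^\alpha Df)_{|\alpha|\le k'}$. We obtain $R\ge r+k'$ and a nonempty open product $W'\times W''\subset Z_R$, in the variables $(z,w)$, on which all these derivatives are continuous functions of $(z,w)$.

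Use on $Z_R$ the coordinates $(f,x,y)$, with $f$ a polynomial of degree at most $R$. In these coordinates the $\partial^\alpha Df$ are continuous classical partial derivatives of the pull-back of $F$, so they are also its distributional derivatives. The identity (\ref{chain}) extends by continuity from smooth $G$ to distributions. Thus $L_{\alpha,w}F$, which is a polynomial in $w$ whose coefficients are distributions in $z$, is a continuous function on $W'\times W''$. Pairing with test functions of $w$ dual to the monomials shows that each coefficient is continuous on $W'$. So $L_{\alpha,w}F$ is continuous on $W'$ for {\it every} $w$. By the claim, so are the distributional derivatives $\partial^\beta_zF$ with $|\beta|\le k$. Therefore $F$ is $C^k$ on $W'$. \epf

\section{Removal of the differentiability hypothesis}

We now spread the regularity just obtained from one open set to the whole space of jets. Until Theorem \ref{auto}, we take $K=1$ and a natural bundle $\cE$ of finite rank, and we consider only $r\ge1$ for which $N$ acts on $E$ through $N_r$.

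Let $W\subset X_r^{p+1}$ be open and $N$-invariant. We say that $c\in C^p(\cE)$ is {\it of class $(r,k)$ over $W$} if there is an equivariant $C^k$ function $F:W\to E$ such that (\ref{jet}) holds whenever the $r$-jets on its right side lie in $W$. We omit $W$ when it is all of $X_r^{p+1}$.

\begin{lemma}\label{somewhere}
Let $p\ge1$. For all large $r$, a given $c\in C^p(\cE)$ is of class $(r,0)$ over some nonempty $W$. If $c$ is of class $(r,0)$, then for every $k$ it is of class $(r,k)$ over some nonempty $W$.
\end{lemma}

\pf Take a chart $V\simeq\R^n$ in $M$. For $(x,y)\in\R^n\times GL(n,\R)=FM|V$, let $\xi(x,y)\in X$ be the jet of the affine map $t\mapsto x+yt$. For germs $f=(f_1,\dots,f_p)$ of diffeomorphisms of $V$, put
$$
Df(x,y)=c(\id,f_1,\dots,f_p)\big(\xi(x,y)\big).
$$
This is a local operator. The map $(j^r_xf,y)\mapsto(\xi,f_1\xi,\dots,f_p\xi)$, with $\xi=\xi(x,y)$, identifies its domain in $Z_r$ with $(X_r|V)^{p+1}/N$. In view of (\ref{cov}), the two assertions follow from Propositions \ref{order} and \ref{Ck}. \epf

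Fix $r$ and put $Y_p=X_r^{p+1}/N$. A {\it vertex} over $Y_p$ is a pair $(\psi,i)$, with $\psi\in\Gamma$ and $0\le i\le p$. Its {\it value} at $(\xi_0,\dots,\xi_p)$ is $\psi\xi_i$, where this is defined. An {\it operation} of type $(p,q)$ is a formal sum
$$
\Theta=\sum_\gamma\rho_\gamma\,\gamma,\qquad \gamma=[(\psi_0,i_0),\dots,(\psi_q,i_q)],
$$
over ordered tuples of vertices. The functions $\rho_\gamma\in C^\infty(Y_p)$ are required to have locally finite supports, and the vertices of $\gamma$ to be defined on the support of $\rho_\gamma$. We say that $\Theta$ {\it lands in} an $N$-invariant set $W\subset X_r^{q+1}$ if the value of each $\gamma$ lies in $W$ throughout that support.

An operation turns a $q$-cochain $c$ into the $p$-cochain
$$
(c\Theta)(\vp_0,\dots,\vp_p)(\xi)=\sum_\gamma\rho_\gamma(\vp_0\xi,\dots,\vp_p\xi)\;
c(\psi_0\vp_{i_0},\dots,\psi_q\vp_{i_q})(\xi).
$$
If $c$ is of class $(r,k)$ over $W$ and $\Theta$ lands in $W$, then $c\Theta$ is of class $(r,k)$ everywhere. In particular, all operations preserve the class $(r,k)$.

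Let $\partial$ be the boundary operator on tuples of vertices. Let $d^*$ be the alternating sum of the pull-backs of operations along the projections $Y_{p+1}\to Y_p$, the indices $i$ being renumbered accordingly. These operators commute and have square zero, and
$$
(\delta c)\Theta=c(\partial\Theta),\qquad \delta(c\Theta)=c(d^*\Theta).
$$
A {\it system} is a sequence of operations $\Theta_q$ of type $(q,q)$ such that $\partial\Theta_q=d^*\Theta_{q-1}$ and the coefficients of $\Theta_0$ have sum $1$. An example is $I_q=[(\id,0),\dots,(\id,q)]$, which acts as the identity.

For any system there are operations $\Xi_q$ of type $(q,q+1)$ with $\partial\Xi_q=I_q-\Theta_q-d^*\Xi_{q-1}$. Indeed, the right side is inductively a cycle, and one takes its cone with apex $(\id,0)$. Consequently
\begin{equation}\label{homotopy}
c-\delta(c\,\Xi_{p-1})=c\,\Theta_p+(\delta c)\,\Xi_p,\qquad c\in C^p(\cE).
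\end{equation}

\begin{lemma}\label{move}
For every nonempty open $N$-invariant set $W\subset X_r^{p+1}$, there is a system such that $\Theta_p$ lands in $W$.
\end{lemma}

\pf Fix $e\in X_r$, and choose $\chi_0,\dots,\chi_p\in\Gamma$ with $(\chi_0e,\dots,\chi_pe)\in W$. Put $\chi_j=\id$ for $j>p$. Over a neighborhood $O$ of the image of $e$ in $FM$, trivialize $X_r$ as $O\times N_r$, with $e$ having second component $1$. Give $N_r$ a right-invariant Riemannian metric. Call a tuple of points of $X_r$ {\it small} if the points lie over $O$ and the open $\eta$-balls about their $N_r$-components have a common point. This condition is open and $N$-invariant, and it passes to subtuples and reorderings.

Take $O$ and $\eta$ so small that the $\chi_j$ are defined over $O$, the $\eta$-balls are strongly convex, and
\begin{equation}\label{small}
(\chi_0\zeta_0,\dots,\chi_p\zeta_p)\in W\quad\hbox{for every small }(\zeta_0,\dots,\zeta_p).
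\end{equation}
This is possible because a small tuple can be translated by $N$ so that the common point is $1$.

We first construct a system $\Psi$ landing in the small tuples. Fix $\xi\in X_r^{q+1}$ and consider all vertices whose value at $\xi$ lies over $O$. By transitivity, their values exhaust $O\times N_r$. The finite sets of them that are small at $\xi$ form the nerve of a cover of $N_r$ by convex balls. Since $N_r$ is contractible, the nerve theorem shows that the augmented complex of tuples that are small at $\xi$ is exact.

Suppose $\Psi_{q-1}$ has been constructed, and put $z=d^*\Psi_{q-1}$. For $q=0$, put $z=1$ in the augmentation term. Then $z$ is a cycle. Near $\xi$ it involves only finitely many tuples, all small at $\xi$. Hence, near $\xi$, we can write $z=\sum_j\lambda_jz_j$, where the $\lambda_j$ are smooth functions on an open subset of $Y_q$ and the $z_j$ are cycles with constant coefficients in these tuples. By exactness, $z_j=\partial t_j$ for finite chains $t_j$ that are small at $\xi$, and so small near $\xi$. As $\partial$ is linear over $C^\infty(Y_q)$, a partition of unity assembles the local solutions $\sum_j\lambda_jt_j$ into an operation $\Psi_q$ with $\partial\Psi_q=z$.

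Next we apply a barycentric subdivision in which the barycenters of the $j$-dimensional faces are displaced by $\chi_j$. For a vertex $v=(\psi,i)$ write $\chi v=(\chi\psi,i)$, and define inductively
$$
\kappa[v_0]=[\chi_0v_0],\qquad
\kappa[v_0,\dots,v_q]=(-1)^q\,\kappa\big(\partial[v_0,\dots,v_q]\big)*[\chi_qv_0],
$$
where $*$ appends a last vertex. The map $\kappa$ preserves the augmentation and commutes with $\partial$ and $d^*$. Every tuple occurring in $\kappa[v_0,\dots,v_q]$ has the form $[\chi_0v_{j_0},\dots,\chi_qv_{j_q}]$. Thus $\Theta=\kappa\Psi$ is a system, and $\Theta_p$ lands in $W$ by (\ref{small}). \epf

\begin{theorem}\label{auto}
For every compact $K\subset GL(n,\R)$ and every natural bundle $\cE$ of finite rank on $P$, the inclusion $C^*_{\rm f}(\cE)\subset C^*(\cE)$ is a quasi-isomorphism.
\end{theorem}

\pf These complexes are the $K$-invariant parts of the corresponding complexes on $FM$, and averaging over $K$ is a chain projection on both. We may therefore assume $K=1$. We must show that the quotient complex is acyclic: if $c\in C^p(\cE)$ and $\delta c\in C^{p+1}_{\rm f}(\cE)$, then $c$ differs from an element of $C^p_{\rm f}(\cE)$ by a coboundary. Since $C^0=C^0_{\rm f}$, we may assume $p\ge1$.

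By Lemma \ref{somewhere}, there is $r$ such that $\delta c$ is of class $(r,\infty)$ and $c$ is of class $(r,0)$ over a nonempty $W$. This $r$ is fixed from now on. Apply (\ref{homotopy}) with a system furnished by Lemma \ref{move}. It gives a cochain $c_0$ of class $(r,0)$ that differs from $c$ by a coboundary.

Suppose that $c_k$ is of class $(r,k)$ and $\delta c_k=\delta c$. By Lemma \ref{somewhere}, $c_k$ is of class $(r,k+1)$ over a nonempty open set. Choose a system landing in that set, and put
$$
a_k=c_k\,\Xi_{p-1},\qquad c_{k+1}=c_k-\delta a_k .
$$
Then $a_k$ is of class $(r,k)$, and $c_{k+1}$ is of class $(r,k+1)$ by (\ref{homotopy}).

Each $a_k$ is given by a $C^k$ section of one and the same vector bundle on the finite-dimensional manifold $Y_{p-1}$. Fix an exhaustion of $Y_{p-1}$ by compact sets $Q_k$, and smooth sections $a'_k$ with $\|a_k-a_k'\|_{C^k(Q_k)}\le2^{-k}$. Put
$$
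a=\sum_{j\ge0}(a_j-a_j').
$$
For each $k$, the terms with $j\ge k$ add up to a $C^k$ section on $Y_{p-1}$. The finitely many remaining terms belong to $C^{p-1}(\cE)$. So $a(\vp_0,\dots,\vp_{p-1})$ is $C^k$ for every $k$, and $a\in C^{p-1}(\cE)$. Finally,
$$
c_0-\delta a=c_k+\delta\sum_{j<k}a_j'-\delta\sum_{j\ge k}(a_j-a_j')
$$
is of class $(r,k)$ for every $k$. It therefore belongs to $C^p_{\rm f}(\cE)$. \epf

All the ingredients of the main result are now in place.

\begin{theorem}\label{main}
Let $M$ be an $n$-manifold, $K\subset GL(n,\R)$ a compact subgroup and $\ell=\dim FM/K$. The inclusion of the differentiable cochains into the smooth cochains induces isomorphisms in Hochschild, cyclic and periodic cyclic cohomology. For either complex, and for every $q$, there are canonical isomorphisms
\begin{align*}
HH^q&\simeq\bigoplus_{s=0}^{\ell}H^{q-\ell+s}\big(\fn;\Lambda^s(\fa_n/\fh)^*\otimes\ve\big)^K,\\
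HC^q&\simeq\bigoplus_{s\in\mathbb Z}H^{q-\ell+2s}\big(F^sC^*(\fa_n,K;\ve)\big),\\
HC^q_{\rm per}&\simeq\bigoplus_{m\equiv q+\ell\ ({\rm mod}\ 2)}H^m(\fa_n,K;\ve),
\end{align*}
and $S$ is induced by the inclusions $F^s\subset F^{s-1}$.
\end{theorem}

\pf By Proposition \ref{vanest}, both $\cB_{\rm d}$ and $\cB_{\rm f}$ are filtered quasi-isomorphic to $C^*(\fa,K;\ve)$, compatibly with the inclusion $\cB_{\rm d}\subset\cB_{\rm f}$. By Theorem \ref{auto}, applied to the bundles $\Omega^s_\ve$, the inclusion $\cB_{\rm f}\subset\cB$ is a filtered quasi-isomorphism. The assertions on $HH^*$ and $HC^*$ now follow from Proposition \ref{bott} and (\ref{graded}). The periodic groups, defined as in \cite{CM2} by the direct sum total complex, are the direct limits of the groups $HC^*$ along $S$. This gives the last formula. \epf

For differentiable cochains, the last formula is the isomorphism of \cite{CM2}, with the degree shift and the orientation character made explicit.

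\section{Applications and limitations}

The first application concerns Haefliger's groupoid $\Gamma_n$ of germs of diffeomorphisms of $\R^n$, with its sheaf topology. The spaces $\Gamma_n^{(p)}$ of composable $p$-tuples are non-Hausdorff $n$-manifolds. Their differential forms constitute the de Rham bicomplex of Bott, Shulman and Stasheff \cite{BSS}.

\begin{corollary}\label{haefliger}
The total cohomology of the bicomplex $\Omega^s(\Gamma_n^{(p)})$ is isomorphic to $H^*(\fa_n,O(n))$.
\end{corollary}

\pf Take $M=\R^n$ and $K=O(n)$, so that $P$ is the bundle of metrics. A form on $\Gamma_n^{(p)}$ is the same as a homogeneous $p$-cochain with values in the forms on $M$. Contract the fibres of $P$ linearly to the Euclidean metric, and transport the resulting homotopy operator by $\vp_0$. This shows that, for each $p$, pull-back to $C^p(\Omega^*_P)$ is a quasi-isomorphism for $d$. Now apply Theorem \ref{auto} and Proposition \ref{vanest}, with the trivial character. \epf

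The second application describes the non-periodic groups. For $n=1$ their dimensions are bounded \cite{MR1}; in higher dimension the behavior is quite different.

\begin{corollary}\label{size}
For the smooth, or equivalently the differentiable, cochains:
\begin{itemize}
\item[{\rm (a)}] each $HC^q$ is finite-dimensional;
\item[{\rm (b)}] the map $HC^q\to HC^q_{\rm per}$ is onto for $q\ge\ell-1$, and for every $q$ its kernel is annihilated by $S^{n+1}$;
\item[{\rm (c)}] if $n\ge2$ and $K=1$, then $\limsup_q(\dim HC^q)^{1/q}>1$.
\end{itemize}
\end{corollary}

\pf Feigin, Kanel-Belov and Khoroshkin proved that each $H^p(\fn;\C)$ is finite-dimensional \cite[Theorem B]{FKK}. As $\fn$ acts nilpotently on $\fa/\fh$, each $HH^q$ is then finite-dimensional. The Connes exact sequence gives (a).

For (b), decompose $C^*(\fa,K;\ve)$ by the weights of the Euler vector field. Contraction with this field maps $F^s$ to $F^{s-1}$. By Cartan's formula, $S$ therefore vanishes on the components of nonzero weight. Consider a monomial of degree $m$ and weight zero with $p$ factors dual to $\fn$. It has at least $p$ factors dual to the constant fields, so $p\le\min(n,m/2)$. Thus the $m$-cochains of weight zero lie in $F^{\lceil m/2\rceil}$, which gives the surjectivity. They also lie in $F^{m-n}$. Hence a nonzero coboundary of weight zero in $F^sC^m$, for which necessarily $s\le m$, has a primitive in $F^{m-1-n}\subset F^{s-n-1}$. This proves (b).

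Suppose that (c) fails. The group $HH^{p+\ell}$ contains $H^p(\fn)$, and $\dim HH^q\le\dim HC^q+\dim HC^{q-1}$. So $\dim H^p(\fn)=O(e^{\eta p})$ for every $\eta>0$. The component of weight $k\ge1$ of $\fn$ has dimension $d_k=n\binom{n+k}{n-1}$, and the Euler characteristics $\chi_w$ of the weight components of $H^*(\fn)$ satisfy
$$
f(t):=\sum_w\chi_wt^w=\prod_{k\ge1}(1-t^k)^{d_k}.
$$
Since $d_1+\dots+d_k=O(k^n)$, a $p$-cochain of weight $w$ has $p=O(w^{n/(n+1)})$. Therefore $\chi_w=O(\exp(\eta\,w^{n/(n+1)}))$ for every $\eta>0$. Summing the series gives
$$
\log|f(e^{-z})|\le o(|z|^{-n})
$$
as $z\to0$ along any ray in the open right half-plane.

On the other hand, $A(t)=\sum d_kt^k$ satisfies $z^nA(e^{-z})\to n$ as $z\to0$, and $A(e^{-x})\le Cx^{-n}$ for all $x>0$. By dominated convergence,
$$
z^n\log f(e^{-z})=-\sum_{j\ge1}\frac{z^n}{j}\,A(e^{-jz})\longrightarrow-n\,\zeta(n+1)
$$
along such a ray. For $n\ge2$ we may take $\arg z=2\pi/(3n)$. Then $|z|^n\log|f(e^{-z})|$ tends to $n\zeta(n+1)/2>0$, a contradiction. \epf

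\begin{remark}\label{limits}\rm
Theorem \ref{auto} depends on the flexibility expressed by Lemma \ref{cut}. It is false for the pseudogroup of translations of $\R$, where every discontinuous additive function defines a nontrivial $1$-cocycle with smooth values.

Some restriction on the cochains is also necessary in Theorem \ref{main}. By \cite{Cr}, the periodic cyclic homology of the convolution algebra at the units is determined by the cohomology of the classifying space. Already for $n=1$ the latter is infinite-dimensional, by Thurston's variation of the Godbillon-Vey number \cite{Th}. So the isomorphism does not extend to arbitrary linear functionals. For the same reason, Corollary \ref{haefliger} shows that the de Rham theorem fails for the nerve of $\Gamma_1$.

Two questions remain open here. We do not know whether Theorem \ref{main} holds when the coefficients of $D$ in (\ref{form}) are allowed to be distributions. Nor do we decide the problem of Bott and Haefliger, whether $H^*(\fa_n,O(n))\to H^*(B\Gamma_n;\C)$ is injective. Corollary \ref{haefliger} shows only that a nonzero Gelfand-Fuchs class cannot be made exact by differential forms on the nerve of $\Gamma_n$.
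\end{remark}

\end{document}
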